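\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, url}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\ext}{\mathrm{ex}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\vv}{\mathrm{v}}

\title{Extremal numbers and Sidorenko's conjecture\\ without tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph $H$ is Sidorenko if, at each edge density, random hypergraphs asymptotically minimise the number of copies of $H$. Conlon, Lee and Sidorenko proved that, when this fails, the extremal number $\ext(n,H)$ exceeds the bound given by the deletion method by a power of $n$. Both their proof and the shorter one of Nie and Spiro amplify a counterexample by taking a high tensor power. We give a proof of a few lines that needs no amplification. The counterexample is used once, to pass to a random subgraph of a hypergraph that maximises a suitable ratio.
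\end{abstract}

\section{Introduction}

Fix $r\geq 2$. By an \emph{$r$-graph} we mean an $r$-uniform hypergraph and by an \emph{$r$-graphon} a measurable function $W:[0,1]^r\to[0,1]$ that is invariant under permuting its arguments. An $r$-graph $H$ with $\vv(H)$ vertices and $\ee(H)$ edges has \emph{homomorphism density}
\[
 t_H(W):=\int_{[0,1]^{V(H)}}\ \prod_{\{u_1,\dots,u_r\}\in E(H)}W(x_{u_1},\dots,x_{u_r})\,dx
\]
in $W$. Writing $K_r$ for a single edge, we call $H$ \emph{Sidorenko} when every $r$-graphon $W$ satisfies
\begin{equation}\label{eq:sid}
 t_H(W)\geq t_{K_r}(W)^{\ee(H)}.
\end{equation}
Sidorenko~\cite{Sid93} conjectured that all bipartite graphs have this property and noted that the $3$-uniform loose triangle, though $3$-partite, does not. Many more $r$-partite $r$-graphs are now known to violate~\eqref{eq:sid} (see~\cite{CLS,CLV,NS}), and a recent preprint~\cite{OAI} reports an example with $r=2$.

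Such violations are useful in estimating the \emph{extremal number} $\ext(n,H)$, the largest number of edges that an $r$-graph on $n$ vertices can have without containing a copy of $H$. When $\ee(H)\geq 2$, removing an edge from each copy of $H$ in a binomial random $r$-graph shows that $\ext(n,H)=\Omega\big(n^{r-\frac{\vv(H)-r}{\ee(H)-1}}\big)$. Conlon, Lee and Sidorenko~\cite[Theorem~1.1]{CLS} discovered that this exponent can be raised whenever~\eqref{eq:sid} fails. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[Conlon--Lee--Sidorenko]\label{thm:main}
If an $r$-graph $H$ is not Sidorenko, then there are $c,\gamma>0$ such that, for all $n\geq r$,
\[
 \ext(n,H)\geq \gamma n^{r-\frac{\vv(H)-r}{\ee(H)-1}+c}.
\]
\end{theorem}

The proof in~\cite{CLS} approximates a graphon violating~\eqref{eq:sid} by a finite $r$-graph, takes a tensor power, sparsifies it at a carefully chosen rate, deletes the remaining copies of $H$ and interpolates between the values of $n$ obtained. The simplest earlier proof we know is due to Nie and Spiro~\cite[Lemma~2.1 and Corollary~2.2]{NS}. Starting from a finite counterexample, they map $n$ vertices at random into its $N$-th tensor power, keep the $r$-sets that land on edges and then tune $N=\Theta(\log n)$ so that deletion succeeds. In both arguments, the tensor power is what turns a constant-factor violation of~\eqref{eq:sid} into a polynomial gain.

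We show that this step can be dropped. Let $\#H(G)$ denote the number of subgraphs of $G$ isomorphic to $H$, fix $s$ slightly larger than $\ee(H)$ and take an $n$-vertex $r$-graph $G$ maximising
\[
 \frac{\ee(G)^s}{\ext(n,H)+\#H(G)}.
\]
If $\#H(G)$ dominated the denominator, then thinning $G$ once with the counterexample would increase the ratio. So $\#H(G)$, and with it $\ee(G)$, is $O(\ext(n,H))$, and the theorem follows by comparing $G$ with the complete $r$-graph. The argument involves no product construction, no finite approximation and no parameter to be tuned to $n$. The only result it quotes is Jensen's inequality.

The thinning operation is not new. It amounts to intersecting $G$ with a $W$-random $r$-graph in the sense of Lov\'asz and Szegedy~\cite{LS}, and it is the graphon form of the case $N=1$ of Nie and Spiro's construction. Passing to an object that optimises a ratio is also a familiar device, a well-known instance being Petridis's proof of Pl\"unnecke-type inequalities~\cite{Pet}. Our contribution is the ratio above and its use in place of the tensor power.

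\section{Lower bounds for the extremal number}\label{sec:proof}

Given an $r$-graph $G$ and an $r$-graphon $W$, define a random spanning subgraph $G_W$ of $G$ as follows. Give the vertices $u$ of $G$ independent uniform labels $x_u\in[0,1]$ and then, conditionally on the labels, keep each edge $\{u_1,\dots,u_r\}$ independently with probability $W(x_{u_1},\dots,x_{u_r})$. By the definition of homomorphism density, each edge of $G$ survives with probability exactly $t_{K_r}(W)$ and each copy of $H$ in $G$ survives with probability exactly $t_H(W)$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $W$ violate~\eqref{eq:sid}, noting that this forces $\ee(H)\geq2$ and so $\vv(H)>r$. Put $\alpha:=t_{K_r}(W)$ and $\beta:=t_H(W)$. As $\beta<\alpha^{\ee(H)}$, we may fix a real number $s>\ee(H)$ with $\delta:=\alpha^s-\beta>0$.

Let $M:=\ext(n,H)\geq1$ and, for each $r$-graph $G$ on $\{1,\dots,n\}$, let $f(G):=M+\#H(G)$. Removing an edge from every copy of $H$ in $G$ leaves at most $M$ edges, so $\ee(G)\leq f(G)$.

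Choose $G$ to maximise $\ee(G)^s/f(G)$ and let $\lambda>0$ be the maximum. By Jensen's inequality and the maximality of $\lambda$,
\begin{equation}\label{eq:key}
 \lambda\alpha^s f(G)=\big(\EE[\ee(G_W)]\big)^s\leq \EE[\ee(G_W)^s]\leq\lambda\,\EE[f(G_W)]\leq\lambda\big(M+\beta f(G)\big).
\end{equation}
Hence $f(G)\leq M/\delta$. The complete $r$-graph has $\binom nr\geq(n/r)^r$ edges and its value of $f$ is at most $2n^{\vv(H)}$, so
\begin{equation}\label{eq:compare}
 \frac{(n/r)^{rs}}{2n^{\vv(H)}}\leq\lambda=\frac{\ee(G)^s}{f(G)}\leq f(G)^{s-1}\leq (M/\delta)^{s-1}.
\end{equation}
That is,
\begin{equation}\label{eq:bound}
 \ext(n,H)\geq\gamma n^{r-\frac{\vv(H)-r}{s-1}},
\end{equation}
where $\gamma:=\delta\,(2r^{rs})^{-1/(s-1)}$. This is the required bound, with $c:=\frac{\vv(H)-r}{\ee(H)-1}-\frac{\vv(H)-r}{s-1}>0$.
\end{proof}

\section{Concluding remarks}

Nie and Spiro~\cite{NS} went beyond Theorem~\ref{thm:main} in two ways: they allowed hosts other than the complete $r$-graph and they sharpened the value of $c$. The same method gives both refinements. We keep the notation of Section~\ref{sec:proof}.

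For an $r$-graph $\Gamma$ with at least one edge, let $\ext(\Gamma,H)$ be the largest number of edges in an $H$-free subgraph of $\Gamma$. Take $M:=\ext(\Gamma,H)$ and maximise over the spanning subgraphs of $\Gamma$. The proof that $\lambda\leq(M/\delta)^{s-1}$ is unchanged, while $\Gamma$ itself shows that $\lambda\geq\ee(\Gamma)^s/(\ee(\Gamma)+\#H(\Gamma))$. Therefore,
\[
 \ext(\Gamma,H)\geq\delta\,\ee(\Gamma)\left(1+\frac{\#H(\Gamma)}{\ee(\Gamma)}\right)^{-\frac{1}{s-1}}.
\]
A bound of this form, applied to a binomial random $r$-graph $\Gamma$, underlies the estimates for random Tur\'an numbers in~\cite{NS}.

As for the exponent, we proved~\eqref{eq:bound} for every $s>\ee(H)$ with $\beta<\alpha^s$, whereas \cite[Corollary~2.2]{NS} also allows $\beta=\alpha^s$. To reach this endpoint, where necessarily $0<\beta<\alpha<1$, put $a:=2/(\beta(1-\alpha))$ and choose $G$ to maximise $(\ee(G)+aM)^s/f(G)$ instead. Let $\lambda$ be the new maximum and $y:=\ee(G)+aM$. Then $\EE[\ee(G_W)+aM]=\alpha y+2M/\beta$, so, arguing as in~\eqref{eq:key},
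\[
 \beta y^s+2My^{s-1}\leq(\alpha y)^{s-1}(\alpha y+2M/\beta)\leq(\alpha y+2M/\beta)^s\leq\lambda\big(M+\beta f(G)\big)=\lambda M+\beta y^s.
\]
Thus $\lambda\geq2y^{s-1}$, or equivalently $2f(G)\leq y$. Since also $y\leq f(G)+aM$, we get $y\leq2aM$ and hence $\lambda\leq y^s/M\leq(2a)^sM^{s-1}$. The first inequality in~\eqref{eq:compare} still holds, so~\eqref{eq:bound} follows with a different constant $\gamma>0$.

\end{document}
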